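\documentclass[a4paper, reqno]{amsart}

\usepackage[utf8]{inputenc}
\usepackage{mathtools}
\usepackage{amssymb}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\DeclareMathOperator{\vol}{vol}


\title{The sharp density threshold for large distances in normed spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{52C10, 52A21, 37A15}

\begin{document}

\begin{abstract}
  For every norm on~$\R^n$, a measurable set of upper density greater
  than~$2^{-n}$ realizes all sufficiently large distances. This
  threshold is best possible exactly when the unit ball is a
  parallelotope. For unit balls with~$2N$ facets the worst threshold
  is~$2^{-n}/N$, up to a factor polynomial in~$n$. This sharpens a
  theorem of Kolountzakis from~2004 and proves the large-distance form
  of a conjecture of Bachoc and Robins.
\end{abstract}

\maketitle

Bachoc and Robins (see~\cite{BBMP}) conjectured that, if the unit
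ball~$K$ of a norm tiles~$\R^n$ by translations, then a measurable set
of upper density\footnote{The \emph{upper density} of~$A$ is
  $\limsup_{T\to\infty} \vol(A \cap [-T,T]^n)/(2T)^n$. The set~$A$
  \emph{realizes} the distance~$t$ if~$\|x-y\| = t$ for
  some~$x,y \in A$, and \emph{omits}~$t$ otherwise. We
  assume~$n \geq 2$ throughout.} greater than~$2^{-n}$ realizes
distance~1, and hence, by scaling, every distance. Bachoc, Bellitto,
Moustrou, and P\^echer~\cite{BBMP} proved this in the plane and for
the Voronoi cells of the lattices~$A_n$.

Which density forces all \emph{large} distances? Let~$m_\infty(K)$ be
the supremum of the upper densities of measurable sets that omit an
unbounded set of distances. For the Euclidean ball~$m_\infty(K) = 0$,
by work of Furstenberg, Katznelson, and Weiss~\cite{FKW}, Falconer and
Marstrand~\cite{FM}, and Bourgain~\cite{Bourgain}.
Kolountzakis~\cite{Kol} proved that~$m_\infty(K) = 0$ whenever~$K$ is
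not a polytope, and that a set of given positive upper density
realizes all large distances if~$K$ is a polytope with sufficiently
many facets.

We show that every centrally symmetric convex body~$K \subseteq \R^n$,
whether it tiles or not, satisfies
\begin{align}
  m_\infty(K) &= 2^{-n} &&\text{if $K$ is a parallelotope,}
  \label{eq:cube}\\
  m_\infty(K) &\leq \tfrac34\, 2^{-n} &&\text{otherwise,}
  \label{eq:gap}
\end{align}
and that equality in~\eqref{eq:gap} occurs in every
dimension. Moreover, for all~$N \geq n$,
\begin{equation}
  \label{eq:facets}
  \frac{1}{16} \cdot \frac{2^{-n}}{N}
  \leq \sup\{\, m_\infty(K) : \text{$K$ is a polytope with $2N$ facets}\,\}
  \leq n^{14} \cdot \frac{2^{-n}}{N}.
\end{equation}
These results concern large distances only; they do not settle the
conjecture of Bachoc and Robins itself.

One construction gives all the lower bounds. Let~$\ell_1,\ldots,\ell_N$
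be linear forms with integer coefficients that span the dual of~$\R^n$,
let~$h_1,\ldots,h_N$ be odd positive integers, and put
\[
  K = \{\, x : |\ell_j(x)| \leq h_j \text{ for all } j\,\},\qquad
  A = \{\, x : \ell_j(x) \in \Z + (-\tfrac14,\tfrac14)
  \text{ for all } j\,\}.
\]
If~$\|x-y\| = t \in \Z + 1/2$, then~$|\ell_j(x-y)| = th_j \in \Z+1/2$
for some~$j$, so~$x$ and~$y$ are not both in~$A$. Thus~$A$ omits an
unbounded set of distances. The forms~$x_1,\ldots,x_n$ with
all~$h_j = 1$ give the cube and density~$2^{-n}$, and linear images of
this periodic set serve for all parallelotopes. Adding the
form~$x_1+x_2$ gives the product of a hexagon and a cube, and
density~$\frac34 2^{-n}$.

For~\eqref{eq:facets} write~$M = N-n+2$ and
$s = \lceil \sqrt{2M}\,\rceil \leq 2\sqrt M$. The number of coprime
pairs~$(a,b) \in \{1,\ldots,s\}^2$ is at least
$s^2(1 - \sum_{p \text{ prime}} p^{-2}) \geq s^2/2 \geq M$.
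Take~$M$ of the corresponding forms~$ax_1+bx_2$, together
with~$x_3,\ldots,x_n$. Let each~$h_j$ be an odd integer nearest to~$R$
times the Euclidean length of~$\ell_j$. For large~$R$ no inequality is
redundant, so~$K$ has~$2N$ facets. The set~$A$ contains
\[
  \Z^n + \bigl(-\tfrac1{8s},\tfrac1{8s}\bigr)^2 \times
  \bigl(-\tfrac14,\tfrac14\bigr)^{n-2},
\]
whose density is~$2^{-n}/(4s^2) \geq 2^{-n}/(16N)$.

For the upper bounds, Kolountzakis' theorem lets us assume that~$K$ is
a polytope. We replace each pair of opposite facets by an event of
probability at most~$1/2$. Let~$F$ be a countable subfield of~$\R$. A
\emph{system of rank~$r$} consists of
\begin{itemize}
\item an ergodic measure-preserving action of~$V = F^r$ on a standard
  probability space~$(\Omega,\mu)$;
\item a finite set~$\Theta$ of nonzero, pairwise nonproportional
  linear forms on~$V$ that span the dual space;
\item for each~$\theta \in \Theta$, a set~$S_\theta \subseteq \Omega$
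  that is invariant under~$\ker\theta$ and has
  $\mu(S_\theta) \leq 1/2$.
\end{itemize}
The \emph{value} of the system
is~$\mu(\bigcap_{\theta\in\Theta} S_\theta)$.

Let the facets of~$K$ lie in the hyperplanes~$\theta_j = \pm1$,
$j = 1,\ldots,N$. Suppose that~$A$ has upper density~$\delta$ and
omits the distances~$t_k \to \infty$. We claim that there is a system
of rank~$n$ with forms~$\theta_1,\ldots,\theta_N$ and value at
least~$\delta$. This is an instance of Furstenberg's correspondence
principle, which is also the starting point of~\cite{FKW}.

Choose a point~$z_j$ in the relative interior of the
facet~$\theta_j = 1$. Let~$F$ be the field generated by the~$t_k$, the
coefficients of the~$\theta_j$, and the coordinates of the~$z_j$, and
set~$V = F^n$. Let~$\Omega \subseteq \{0,1\}^V$ be the compact space
of subsets of~$V$ that omit every~$t_k$; the group~$V$ acts on it by
translation. For~$x$ uniform in~$[-T,T]^n$, the set~$(A-x) \cap V$ is
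a random element of~$\Omega$. Let~$T \to \infty$ along a sequence that
gives the upper density and take a weak limit point of the
distributions. It is~$V$-invariant and gives probability~$\delta$ to
the event~$E = \{\,\omega : 0 \in \omega\,\}$. Some ergodic
component~$\mu$ of it therefore has~$\mu(E) \geq \delta$.

For~$\theta = \theta_j$, let~$S_\theta$ be the event that~$\omega$
meets~$V \cap \ker\theta$. It contains~$E$ and is invariant
under~$V \cap \ker\theta$. If~$H \subseteq V \cap \ker\theta$ is
finite and~$k$ is large, then~$z_j + (h-h')/t_k$ lies on the facet for
all~$h,h' \in H$. Every point of~$H + t_kz_j$ is then at
distance~$t_k$ from every point of~$H$. So the events ``$\omega$
meets~$H$'' and ``$\omega$ meets~$H+t_kz_j$'' are disjoint, and they
have the same probability. Letting~$H$ increase
to~$V \cap \ker\theta$ gives~$\mu(S_\theta) \leq 1/2$, which proves
the claim.

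It remains to bound the value of a system. For a
subspace~$L \subseteq V$, let~$P_L$ be the orthogonal projection
of~$L^2(\mu)$ onto the~$L$-invariant functions. It commutes with the
action, so ergodicity gives
\begin{equation}
  \label{eq:indep}
  P_L u = \int u\, d\mu \qquad
  \text{if $u$ is invariant under a subspace $H$ with $H+L = V$.}
\end{equation}
This has two consequences.

First, the events~$S_\theta$ are pairwise independent. Suppose that
their intersection has measure~$\alpha > 0$, and
write~$p_\theta = \mu(S_\theta)$. The constant~$1$ and the functions
$(1_{S_\theta} - p_\theta)/\sqrt{p_\theta(1-p_\theta)}$ are
orthonormal. Their inner products with the indicator of the
intersection are~$\alpha$
and~$\alpha\sqrt{(1-p_\theta)/p_\theta} \geq \alpha$. Bessel's
inequality gives~$(|\Theta|+1)\alpha^2 \leq \alpha$, that is,
\begin{equation}
  \label{eq:bessel}
  \alpha \leq \frac{1}{|\Theta|+1}.
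\end{equation}

Second, in rank~$r \geq 2$ we can \emph{contract} any
form~$\theta \in \Theta$. Put~$L = \ker\theta$, restrict the other
forms to~$L$, and keep one restriction from each proportionality
class. This gives a set~$\Theta/\theta$ of forms spanning the dual
of~$L$. Let~$\mu = \int \mu_\omega\, d\mu(\omega)$ be the ergodic
decomposition for the action of~$L$. For almost every~$\omega$ we
have~$\mu_\omega(S_\theta) = 1_{S_\theta}(\omega)$ and,
by~\eqref{eq:indep}, $\mu_\omega(S_\eta) = \mu(S_\eta) \leq 1/2$ for
all~$\eta \neq \theta$. Hence almost every~$\mu_\omega$ defines a
system of rank~$r-1$ with forms~$\Theta/\theta$. Integrating
over~$\omega \in S_\theta$ we conclude: \emph{if all systems with
  forms~$\Theta/\theta$ have value at most~$\beta$, then all systems
  with forms~$\Theta$ have value at most~$\beta/2$.}

A system of rank~1 has value at most~$1/2$. By contraction, a system
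of rank~$n$ has value at most~$2^{-n}$, and~\eqref{eq:cube} follows.

To prove the upper bound in~\eqref{eq:facets} we choose the
contractions so that few forms are lost. View the~$m$ forms of a
system of rank~$r$ as points of real projective space, and pass to an
affine chart containing all of them; their affine hull has
dimension~$r-1$. Two forms become proportional on~$\ker\theta$ exactly
when they are collinear with~$\theta$. Call a line \emph{special} if
it contains at least three of the points. Dvir, Saraf, and
Wigderson~\cite{DSW} proved the following Sylvester--Gallai theorem:
if for each of~$m$ distinct points of a real or complex affine space
at least~$\gamma(m-1)$ of the others lie on special lines through it,
then the affine hull of the points has dimension at most~$12/\gamma$.

For~$r \geq 16$ apply this with~$\gamma = 13/(r-1)$. The conclusion
fails, so the hypothesis fails at some~$\theta$. Since~$m \geq r$,
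\[
  |\Theta/\theta| \geq \Bigl(1 - \frac{13}{r-1}\Bigr)(m-1)
  \geq \frac{r-15}{r-1}\, m.
\]
Starting from~$N$ forms in rank~$n \geq 16$, we thus reach rank~15
with at least~$N/\binom{n-1}{14}$ forms. By~\eqref{eq:bessel}, the
value of the original system is at most
\[
  2^{15-n}\binom{n-1}{14}\frac1N \leq n^{14}\cdot\frac{2^{-n}}{N}.
\]
For~$2 \leq n \leq 15$ the same bound follows directly
from~\eqref{eq:bessel}, because~$2^n \leq n^{14}$. This
proves~\eqref{eq:facets}.

We turn to~\eqref{eq:gap}. If~$K$ is not a parallelotope,
then~$N > n$. After renumbering, $\theta_1,\ldots,\theta_n$ is a basis
and~$\theta_{n+1} = \sum_{j \leq n} c_j\theta_j$
with~$c_1c_2 \neq 0$. Discard all further forms and
contract~$\theta_n,\ldots,\theta_3$. The restrictions
of~$\theta_1,\theta_2,\theta_{n+1}$ stay pairwise
nonproportional. After a change of coordinates it therefore suffices
to show that a system on~$F^2$ with forms~$x$, $y$, and~$x+y$ has
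value at most~$3/16$.

Let~$u$, $v$, $w$ be the indicators of the three events. For
all~$s \in F$ they are invariant under~$(0,s)$, $(s,0)$, and~$(s,-s)$,
respectively. Let~$P$ be the orthogonal projection onto the closed
span of the eigenfunctions of the action. It commutes with the action,
and it is the conditional expectation on the Kronecker
factor\footnote{We use two standard facts about a countable abelian
  group~$G$; see for instance~\cite{Glasner}. The eigenfunctions of an
  ergodic action of~$G$ span the~$L^2$ space of a factor, which is a
  compact metrizable abelian group on which~$G$ acts by translations,
  through a homomorphism with dense image. An invariant vector in the
  tensor product of two unitary representations of~$G$ lies in the
  closed span of the tensor products of eigenvectors.}. We first show
that
\begin{equation}
  \label{eq:kronecker}
  \int uvw\, d\mu = \int Pu \cdot Pv \cdot Pw\, d\mu.
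\end{equation}

Let~$\mathcal H_1$ and~$\mathcal H_2$ be the spaces of~$L^2$ functions
invariant under all~$(0,s)$ and under all~$(s,0)$, respectively.
By~\eqref{eq:indep} the corresponding~$\sigma$-algebras are
independent, so multiplication
identifies~$\mathcal H_1 \otimes \mathcal H_2$ with a closed invariant
subspace of~$L^2(\mu)$. The projection~$w'$ of~$w$ onto this subspace
is invariant under the group of all~$(s,-s)$. An eigenvector of this
group in~$\mathcal H_1$ or~$\mathcal H_2$ is an eigenfunction of the
whole action, so~$w'$ is fixed by~$P \otimes P$. Hence
\[
  \langle uv, w\rangle = \langle uv, w'\rangle
  = \langle Pu \cdot Pv, w'\rangle = \langle Pu \cdot Pv, w\rangle.
\]
Since~$Pu \cdot Pv$ is fixed by~$P$, we get~\eqref{eq:kronecker}.

Write the Kronecker factor as a compact group~$Z$, with
homomorphism~$\varphi\colon F^2 \to Z$. Let~$Y \subseteq Z^2$ be the
closure of~$\{\,(\varphi(s,0),\varphi(0,s)) : s \in F\,\}$, with
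coordinate projections~$\pi_1$ and~$\pi_2$. The group~$Y$ has a dense
divisible subgroup, so it has no nontrivial character of finite order
and is therefore connected. As functions from~$Z$ to~$[0,1]$, we may
take~$Pu$, $Pv$, and~$Pw$ to be exactly invariant under the compact
subgroups~$\pi_2Y$, $\pi_1Y$, and~$(\pi_1-\pi_2)Y$, respectively.

The homomorphism~$(a,b) \mapsto \pi_1a + \pi_2b$ maps~$Y^2$ onto~$Z$,
so it preserves normalized Haar measure. It pulls~$Pu$, $Pv$, $Pw$
back to~$f(a)$, $g(b)$, $h(a+b)$, where~$f = Pu\circ\pi_1$,
$g = Pv\circ\pi_2$, and~$h = Pw\circ\pi_1$. Thus~$f$, $g$, $h$ take
values in~$[0,1]$ and have integrals at most~$1/2$, and the value of
the system is
\begin{equation}
  \label{eq:riesz}
  \int_Y\int_Y f(a)\, g(b)\, h(a+b)\, da\, db.
\end{equation}

If~$Y$ is trivial, this is at most~$1/8$. Otherwise~$Y$ has no atoms.
Since~\eqref{eq:riesz} is linear and monotone in each function, we may
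then replace~$f$, $g$, $h$, one after the other, by indicators of sets
of measure~$1/2$ without decreasing it. The Riesz--Sobolev inequality
for compact connected abelian groups, in the form given by Christ and
Iliopoulou~\cite{CI}, states that for indicators~\eqref{eq:riesz} is
at most the same integral for three arcs of~$\R/\Z$ that are centered
at~$0$ and have the same measures. For arcs of length~$1/2$ that
integral is the area of the
hexagon~$\{\,(a,b) \in \R^2 : |a|,|b|,|a+b| \leq 1/4\,\}$, which
is~$3/16$. This proves~\eqref{eq:gap}.

Part of the interest in the conjecture of Bachoc and Robins comes from
coloring problems, and for polytopes our argument applies to colorings
with no measurability assumption: if~$\R^n$ is colored with fewer
than~$2^n$ colors, then some color realizes all sufficiently large
distances. Otherwise, choose an unbounded sequence of omitted
distances for each color, put all of them into~$F$, and take an
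ergodic invariant measure on the orbit closure of the coloring
restricted to~$F^n$. The events~$S_\theta$, defined for one color at a
time, show that the origin receives each color with probability at
most~$2^{-n}$, a contradiction. For the cube the number~$2^n$ is
sharp: color~$x$ by the parities
of~$\lfloor 2x_1\rfloor,\ldots,\lfloor 2x_n\rfloor$.

The assumption that the omitted distances are unbounded enters the
proof for polytopes only once, to fit an arbitrary finite subset of a
hyperplane into a dilated facet. A single distance offers no such
room, and that problem is hard even for the Euclidean norm. There,
Erd\H{o}s' conjecture that planar sets omitting distance~1 have upper
density less than~$1/4$ was proved with computer assistance by Ambrus,
Csisz\'arik, Matolcsi, Varga, and Zs\'amboki~\cite{ACMVZ}, and in high
dimension Davies~\cite{Davies} has obtained the
bound~$(2+o(1))^{-n}$.

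\end{document}
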